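\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Spt}{{\mathbf{Spt}}}
\newcommand{\Spc}{{\mathbf{Spc}}}
\newcommand{\Zar}{{\mathrm{Zar}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\tub}{\tau_\epsilon^{\hat X}}
\newcommand{\hD}{\hat{\Delta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hofib}{hofib}
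\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\addtocounter{section}{-1}

\title[Punctured motivic tubular neighborhoods]{A short proof of Levine's theorem on punctured tubular neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14F42; Secondary 13J15, 55P42}

\begin{abstract}
We give a short, self-contained proof of Levine's distinguished triangle for the punctured tubular neighborhood of a strict normal crossing subscheme, and of the retraction theorem on which it rests. Transversality of the components turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $T$ be an open regular neighborhood of a subcomplex $D$ of a finite simplicial complex $X$. Then $T$ retracts by deformation onto $D$, and by excision, cohomology with supports in $D$ is the same in $T$ as in $X$. These two facts give the long exact sequence
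\[
\cdots\to H^n_D(X)\to H^n(D)\to H^n(T\setminus D)\to\cdots.
\]

Levine \cite{Levine} found an algebraic counterpart. His neighborhood of a smooth closed subscheme $W$ of a smooth variety $X$ is the henselization of $\Delta^*\times X$ along $\Delta^*\times W$. For a strict normal crossing subscheme $D$ with components $D_1,\ldots,D_m$, he glues the neighborhoods of the intersections $D_I$, and removes $D$ to obtain the punctured neighborhood $\tub(D)^0$. His main theorem \cite[Theorem 4.3.5]{Levine} gives a distinguished triangle
\[
E^{D_\Zar}(X)\to E(D_\Zar)\to E(\tub(D)^0)
\]
for every homotopy invariant presheaf of spectra $E$ with Nisnevich excision. It extends the smooth case \cite[Theorem 3.1.2, Corollary 3.1.3]{Levine} and rests on a retraction theorem valid for all presheaves \cite[Theorem 2.2.1]{Levine}. We prove all these statements from the definitions, as Theorems~\ref{thm:retract} and~\ref{thm:main}. Statement numbers in \cite{Levine}, and our account of its arguments, refer to the arXiv version.

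Most of the original proof is spent on excision \cite[Lemma 4.3.2]{Levine}, which is proved by induction on $m$. The diagram of neighborhoods is cut into three pieces, and the supports are decomposed on each piece. The resulting Mayer--Vietoris squares are then compared by means of iterated henselizations and a second use of the induction hypothesis.

Here the diagram is never cut up. We keep the whole cube of henselizations of $X$ along the $D_I$, restrict it over an open subset $O$ of $X$, and observe that \emph{its total fiber does not change when a component $D_j$ is removed from $O$}. The reason is that each edge in the $j$th direction is a limit of \'etale maps which are isomorphisms over $D_j$. Removing all the components proves excision, for arbitrary closed subschemes $D_j$ of an affine $X$. The retraction theorem also becomes shorter. By henselizing along morphisms which need not be embeddings, we can give the homotopy by one formula on affine space, with no reduction to the zero section of a bundle.

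Several ingredients are due to others. Contracting the normal coordinates is the idea of Levine's own proof of the retraction theorem, and occurs already in the gluing theorem of Morel and Voevodsky \cite[\S3, Theorem 2.21]{MV}. Henselization along a general morphism is used, for instance, in \cite[\S2.2]{BS}. Our Lemma~\ref{lem:refine}, which takes the place of the local statement \cite[Lemma 4.3.3]{Levine}, is due to Asok, Hoyois and Wendt \cite[Lemma 2.3.1]{AHW}. They needed it for another purpose, and deduced it from the theory of henselian pairs and a limit argument. We prove it directly, by deleting some terms from the usual equations of an \'etale neighborhood (for such equations, compare \cite[\S5]{Schappi}). Cubes of formal completions are treated in a spirit similar to ours in \cite[\S1.7]{BK}. Finally, Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO} study punctured neighborhoods defined through the six functors. We work with Levine's cosimplicial objects throughout, and use neither that formalism nor the gluing and purity theorems.

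\section{Cubes, henselizations and other preliminaries}

\subsection{Presheaves}
Let $k$ be a field and $\Sm/k$ the category of smooth separated $k$-schemes of finite type. We write $\Spc(k)$ and $\Spt(k)$ for presheaves of simplicial sets and of spectra on $\Sm/k$, and extend presheaves to pro-objects by filtered colimits. If $V$ is a scheme or pro-scheme over $X$ and $Y\subset X$ is a subscheme, we put $V|_Y:=V\times_XY$.

A presheaf $E\in\Spt(k)$ is \emph{homotopy invariant} if $E(X)\to E(X\times\A^1)$ is always a weak equivalence. It satisfies \emph{Nisnevich excision} if the square
\[
\xymatrix{
E(U)\ar[r]\ar[d]&E(U\setminus Y)\ar[d]\\
E(V)\ar[r]&E(V|_{U\setminus Y})
}
\]
is homotopy cartesian whenever $V\to U$ is \'etale and is an isomorphism over the closed subscheme $Y\subset U$.

A map of presheaves on the open subsets of a scheme $D$ is a \emph{Zariski-local weak equivalence} if it is a weak equivalence on all stalks. For presheaves of spectra, inverting these maps gives the triangulated category $\sH\Spt(D_\Zar)$, in which sectionwise homotopy fiber sequences give distinguished triangles \cite{Jardine}.

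\subsection{Simplicial objects and cubes}\label{sec:cubes}
We write $|K_*|$ for the total space or spectrum (the homotopy colimit) of a simplicial object $K_*$. This functor takes simplicial homotopy equivalences to weak equivalences. For spectra, both $|-|$ and filtered colimits commute with homotopy limits over finite posets.

An \emph{$m$-cube} of spectra is a functor $I\mapsto Q_I$ on the subsets of $\{1,\ldots,m\}$. Its \emph{total fiber} is
\[
\tfib Q:=\hofib\bigl(Q_\emptyset\to\holim_{I\neq\emptyset}Q_I\bigr).
\]
For each $j$, this is naturally equivalent to the total fiber of the $(m-1)$-cube $I\mapsto\hofib(Q_I\to Q_{I\cup\{j\}})$, where $j\notin I$; see \cite[\S1]{Goodwillie}.

\subsection{Henselization along a morphism}
Let $S\to T$ be any morphism of $k$-schemes with $T\in\Sm/k$. A \emph{neighborhood of $S$ in $T$} is a factorization $S\to V\to T$ with $V\to T$ an \'etale map in $\Sm/k$. The category of neighborhoods has finite limits, so it is cofiltered, and the schemes $V$ form a pro-object $T^h_S$ of $\Sm/k$. For a closed embedding this is the Hensel neighborhood of \cite{Levine}. Two properties are immediate from the definition.
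\begin{enumerate}
\item[(H1)] Pull-back of neighborhoods makes $T^h_S$ a functor of the arrow $S\to T$, and the maps $S\to T^h_S\to T$ are natural.
\item[(H2)] If $V$ is a neighborhood of $S$ in $T$, then $V^h_S=T^h_S$, by cofinality. If $S\to T$ is itself an \'etale map in $\Sm/k$, then $S$ is the initial neighborhood, so $T^h_S=S$.
\end{enumerate}

\section{Neighborhoods of smooth subschemes}

\subsection{The retraction theorem}
Let $\Delta^n=\Spec k[t_0,\ldots,t_n]/(\sum t_i-1)$ and $\Delta^n_X=\Delta^n\times X$. For a closed subscheme $W$ of $X\in\Sm/k$, set
\[
\hD^n_{X,W}:=(\Delta^n_X)^h_{\Delta^n_W}.
\]
By (H1) this is a cosimplicial pro-scheme over $X$, and it comes with a map $\hat i:\Delta^*_W\to\hD^*_{X,W}$. For $X'\subset X$ open, (H2) shows that $\hD^*_{X',W\cap X'}$ depends only on $W\cap X'$. We thus have two presheaves on $W_\Zar$,
\begin{align*}
E(\tub(W))&:\ W\cap X'\mapsto|E(\hD^*_{X',W\cap X'})|,\\
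E(\Delta^*_{W_\Zar})&:\ W\cap X'\mapsto|E(\Delta^*_{W\cap X'})|.
\end{align*}

\begin{thm}\label{thm:retract}
Let $W\to X$ be a closed embedding in $\Sm/k$. For every $E$ in $\Spc(k)$ or $\Spt(k)$, the map $\hat i^*:E(\tub(W))\to E(\Delta^*_{W_\Zar})$ is a Zariski-local weak equivalence.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:retract}}
Near any point of $W$ there is an \'etale map from $X$ to some $\A^d\times\A^c$ for which $W$ is the inverse image of $\A^d\times0$ \cite[II, Th\'eor\`eme 4.10]{SGA1}. This property passes to open subsets. It therefore suffices to show, given such a map on all of $X$, that $E(\hD^*_{X,W})\to E(\Delta^*_W)$ is a simplicial homotopy equivalence.

Since $X\to\A^d\times\A^c$ and $W\to\A^d$ are \'etale, (H2) gives
\[
\hD^n_{X,W}=(\Delta^n\times\A^d\times\A^c)^h_{\Delta^n_W},\qquad
\Delta^n_W=(\Delta^n\times\A^d)^h_{\Delta^n_W}.
\]
By (H1), the inclusion of $\A^d\times0$ induces $\hat i$, and the projection to $\A^d$ induces a cosimplicial map $r$ with $r\hat i=\id$. For each order-preserving $\alpha:[n]\to[1]$, define an endomorphism of $\Delta^n\times\A^d\times\A^c$ by
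\[
h_\alpha(t,u,v):=\Bigl(t,\ u,\ \bigl(\textstyle\sum_i\alpha(i)t_i\bigr)\,v\Bigr).
\]
It is the identity on the subscheme $v=0$, to which $\Delta^n_W$ maps, so by (H1) it acts on $\hD^n_{X,W}$. For order-preserving $\theta:[l]\to[n]$ we have $(\theta_*t)_i=\sum_{\theta(j)=i}t_j$, whence $h_\alpha\theta_*=\theta_*h_{\alpha\theta}$. This says exactly that the maps $h_\alpha^*$ form a simplicial homotopy on $E(\hD^*_{X,W})$. Its two ends, given by $\alpha\equiv0$ and $\alpha\equiv1$, are $r^*\hat i^*$ and the identity. \qed

\section{Punctured Hensel neighborhoods}

\subsection{Excision for the cube of henselizations}
For closed subschemes $D_1,\ldots,D_m$ of $X$, we write
\[
D:=\bigcup_iD_i,\qquad D_I:=\bigcap_{i\in I}D_i,\qquad D_\emptyset:=X,
\]
all intersections being scheme-theoretic. In this section the $D_i$ are arbitrary.

\begin{prop}\label{prop:excision}
If $X\in\Sm/k$ is affine and $E\in\Spt(k)$ satisfies Nisnevich excision, then the following square is homotopy cartesian:
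\[
\xymatrix{
E(X)\ar[r]\ar[d]&E(X\setminus D)\ar[d]\\
{\holim\limits_{I\neq\emptyset}E(X^h_{D_I})}\ar[r]&
{\holim\limits_{I\neq\emptyset}E(X^h_{D_I}|_{X\setminus D}).}
}
\]
\end{prop}

\subsection{Refining neighborhoods}
We prepare for the proof with a standard fact, followed by the lemma of Asok, Hoyois and Wendt. In both, $X=\Spec A$ is affine and $Y,Z\subset X$ are closed subschemes.

\begin{lem}\label{lem:affine}
Every neighborhood $V$ of $Z$ in $X$ is refined by an affine one.
\end{lem}

\begin{proof}
The map $V\to X$ is separated and quasi-finite, so by Zariski's main theorem $V$ is open in a scheme $\bar V$ finite over $X$. The subsets $Z$ and $\bar V\setminus V$ of the affine scheme $\bar V$ are closed and disjoint. Invert a function on $\bar V$ which is $1$ on the first and $0$ on the second.
\end{proof}

\begin{lem}\label{lem:refine}
Let $V$ be a neighborhood of $Y\cap Z$ in $X$. There are a neighborhood $U'$ of $Z$ in $X$ and a neighborhood $V'$ of $Y\cap Z$ in $U'\times_XV$ such that $V'\to U'$ is an isomorphism over $Y$.
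\end{lem}

\begin{proof}
Let $\fb,\fc\subset A$ be the ideals of $Y,Z$. By Lemma~\ref{lem:affine} we may take $V=\Spec A[y_1,\ldots,y_e]/\fa$. After a translation, the section $Y\cap Z\to V$ is $y=0$. Modulo $\fb+\fc$, the elements of $\fa$ then have no constant term, and every linear form occurs as the linear part of one of them, because $\Omega_{V/X}=0$. So there are $f_1,\ldots,f_e\in\fa$ with
\[
f_i\in y_i+(y)^2+\fc A[y]+\fb A[y].
\]
Deleting the last summand gives polynomials $g_i$ with
\[
g_i\in y_i+(y)^2+\fc A[y],\qquad g_i\equiv f_i\bmod\fb A[y].
\]
Put $J=\det(\partial g_i/\partial y_j)$ and $N=\Spec A[y,J^{-1}]/(g_1,\ldots,g_e)$. Then $N$ is \'etale over $X$. Modulo $\fc$ we have $g_i(0)=0$ and $J(0)=1$, so $y=0$ makes $N$ a neighborhood of $Z$.

Let $S$ be the open subscheme of $V|_Y$ on which $J$ is invertible; it contains $Y\cap Z$. The $g_i$ vanish on $V|_Y$, so $S$ is also a subscheme of $N|_Y$. The embedding $S\to N|_Y$ and the diagonal embedding $S\to(N\times_XV)|_Y$ are open, being maps of \'etale $Y$-schemes. Remove from each of $N$ and $N\times_XV$ the closed set of points which lie over $Y$ but not in $S$, and call the results $U'$ and $V'$. They still contain $Z$ and $Y\cap Z$ respectively, $V'$ maps to $U'$, and $V'|_Y=S=U'|_Y$.
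\end{proof}

\subsection{Proof of Proposition~\ref{prop:excision}}
For $O\subset X$ open, set
\[
G(O):=\tfib\bigl(I\mapsto E(X^h_{D_I}|_O)\bigr).
\]
Since $X^h_{D_\emptyset}=X$, the proposition says that $G(X)\to G(X\setminus D)$ is a weak equivalence. We remove $D_1,\ldots,D_m$ in turn, so it is enough to treat $G(O)\to G(O\setminus D_j)$ for arbitrary $O$ and $j$. Compute both total fibers by starting in the $j$th direction, as in \S\ref{sec:cubes}. It remains to see that, for $Y=D_j$ and $Z=D_I$, the square
\begin{equation}\label{eqn:edge}
\vcenter{\xymatrix{
E(X^h_Z|_O)\ar[r]\ar[d]&E(X^h_Z|_{O\setminus Y})\ar[d]\\
E(X^h_{Y\cap Z}|_O)\ar[r]&E(X^h_{Y\cap Z}|_{O\setminus Y})
}}
\end{equation}
is homotopy cartesian.

Consider the arrows $V\to U$, where $U$ is a neighborhood of $Z$ in $X$ and $V$ is a neighborhood of $Y\cap Z$ in $U$. They form a category with finite limits. Its projections to the neighborhoods of $Z$ and of $Y\cap Z$ in $X$ are cofinal, since they have the right adjoints $U\mapsto\id_U$ and $V\mapsto(V\to X)$. Thus \eqref{eqn:edge} is the filtered colimit of the same squares with $V\to U$ in place of $X^h_{Y\cap Z}\to X^h_Z$.

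Every such arrow is refined by one which is an isomorphism over $Y$. Indeed, make $U$ affine by Lemma~\ref{lem:affine}, pull back $V$, and apply Lemma~\ref{lem:refine} to the closed subschemes $U|_Y$ and $Z$ of $U$. For these arrows the square is homotopy cartesian, by Nisnevich excision for $V|_O\to U|_O$. Hence so is \eqref{eqn:edge}. \qed

\section{Normal crossing schemes}

\subsection{The neighborhood and the punctured neighborhood}\label{sec:def}
Now let $X\in\Sm/k$ be arbitrary, and assume that every $D_I$ is smooth over $k$. This holds when the $D_i$ are the irreducible components of a \emph{strict normal crossing subscheme}, that is, of a closed subscheme of $X$ which is a strict normal crossing divisor on a smooth locally closed subscheme. The following definitions are those of \cite[\S\S4.2, 4.3]{Levine}.

\begin{defin}\label{def:presheaves}
Let $E\in\Spt(k)$. For $F\subset D$ closed, put $X'=X\setminus F$, $D'=D\cap X'$ and $D'_I=D_I\cap X'$. Define presheaves on $D_\Zar$ by
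\begin{align*}
E^{D_\Zar}(X)(D')&:=\hofib\bigl(E(X')\to E(X'\setminus D)\bigr),\\
E(D_\Zar)(D')&:=\holim_{I\neq\emptyset}E(D'_I),\\
E(\tub(D))(D')&:=\holim_{I\neq\emptyset}\bigl|E(\hD^*_{X',D'_I})\bigr|,\\
E(\tub(D)^0)(D')&:=\holim_{I\neq\emptyset}\bigl|E(\hD^*_{X',D'_I}|_{X'\setminus D})\bigr|.
\end{align*}
\end{defin}

Pull-back along the maps $\hD^*_{X',D'_I}\to X'$ gives a commutative square
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{
E(X')\ar[r]\ar[d]&E(X'\setminus D)\ar[d]\\
E(\tub(D))(D')\ar[r]^-{\hat j^*}&E(\tub(D)^0)(D'),
}}
\end{equation}
and so a map of presheaves $\psi:E^{D_\Zar}(X)\to\hofib(\hat j^*)$. Writing $E(\Delta^*_{D_\Zar})$ for the presheaf $D'\mapsto\holim_{I\neq\emptyset}|E(\Delta^*_{D'_I})|$, we also have
\[
E(\tub(D))\xrightarrow{\ \hat i^*\ }E(\Delta^*_{D_\Zar})\xleftarrow{\ p^*\ }E(D_\Zar),
\]
where $p$ stands for the projections $\Delta^*_{D'_I}\to D'_I$.

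\subsection{The distinguished triangle}

\begin{thm}\label{thm:main}
Let $D\subset X$ be a strict normal crossing subscheme, or more generally any union of closed subschemes as in \S\ref{sec:def}. Let $E\in\Spt(k)$ be homotopy invariant and satisfy Nisnevich excision. Then $\psi$, $\hat i^*$ and $p^*$ are Zariski-local weak equivalences, and they determine a natural distinguished triangle in $\sH\Spt(D_\Zar)$
\[
E^{D_\Zar}(X)\xrightarrow{\alpha_D}E(D_\Zar)\xrightarrow{\beta_D}E(\tub(D)^0)\to\Sigma E^{D_\Zar}(X).
\]
Here $\alpha_D$ forgets supports and restricts to the $D_I$, and $\beta_D=\hat j^*(\hat i^*)^{-1}p^*$.
\end{thm}

\begin{proof}
For $p^*$ the assertion is homotopy invariance. For $\hat i^*$, note that stalks commute with $\holim_{I\neq\emptyset}$. On the $I$th term, $\hat i^*$ is a weak equivalence at points of $D_I$ by Theorem~\ref{thm:retract}, and at other points both stalks are $|E(\emptyset)|$.

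To compute $\psi$ on $D'$, we may use in \eqref{eqn:square} any open $X'\subset X$ with $D\cap X'=D'$. Indeed, the bottom row is unchanged by (H2), and the fiber of the top row is unchanged by excision. It thus suffices to show that \eqref{eqn:square} is homotopy cartesian when $X'$ is affine. Apply Proposition~\ref{prop:excision} to the affine scheme $\Delta^n_{X'}$ and its closed subschemes $\Delta^n_{D'_i}$, and take total spectra over $n$. The resulting square is homotopy cartesian. Its top row is equivalent to that of \eqref{eqn:square} by homotopy invariance, and so is its bottom row, because $|-|$ commutes with $\holim_{I\neq\emptyset}$.

The triangle is now obtained by substituting these equivalences in the homotopy fiber sequence
\[
\hofib(\hat j^*)\to E(\tub(D))\xrightarrow{\hat j^*}E(\tub(D)^0).
\]
The description of $\alpha_D$ holds because $\Delta^*_{D'_I}\to\hD^*_{X',D'_I}\to X'$ is $p$ followed by the inclusion. The maps $\psi$, $\hat i^*$, $\hat j^*$ and $p^*$ are natural and involve no choices, so the same is true of the triangle.
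\end{proof}

The case $m=1$ gives \cite[Theorem 3.1.2, Corollary 3.1.3]{Levine}. We end with two remarks which are not needed for the proof.

\begin{rem}
Separatedness was used only in Lemma~\ref{lem:affine}. That lemma, and hence the theorem, remains true if $\Sm/k$ is allowed to contain non-separated schemes. Indeed, for a henselian pair $(B,\fc)$, an \'etale sheaf of sets on $\Spec B$ has the same sections over $\Spec B$ as over $\Spec B/\fc$ \cite[Tag 09ZH]{Stacks}. So $Z\to V$ extends to the limit of the affine neighborhoods of $Z$, and then to one of them, as $V$ is of finite presentation.
\end{rem}

\begin{rem}
One might hope to avoid the cube altogether by using $\hD^*_{X,D}$. Whether this gives the same answer is left open in \cite[Remark 4.2.3]{Levine}. In general it does not.

Take $k=\R$, and let $E(T)$ be the Eilenberg--MacLane spectrum of the group of locally constant functions $T_\C\to\Z$. This presheaf is additive and homotopy invariant. It takes dense open embeddings to isomorphisms, so it satisfies Nisnevich excision: over a connected $U$, either $Y$ is nowhere dense or $V\to U$ is an isomorphism. In $X=\A^2$, the curves $D_1=\{y=0\}$ and $D_2=\{y=x^2+1\}$ meet transversely in the single point $z=\Spec\C$. The stalk of $E(\tub(D))\cong E(D_\Zar)$ at $z$ is the homotopy pull-back of two diagonal maps $H\Z\to H\Z^2\leftarrow H\Z$, so it has $\pi_{-1}=\Z$. On the other hand, every $|E(\hD^*_{X',D'})|$ is a homotopy colimit of connective spectra, and has $\pi_{-1}=0$.
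\end{rem}

\end{document}
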